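# Regular Sequences of Content Zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** We answer a question of Hochster and Huneke by showing that a regular sequence need not be a Q-sequence. For every $d\geq 3$ we construct a faithfully flat $\mathbb Z[x_1,\ldots,x_d]$-algebra $B$ in which the quasilength of $B/(x_1^N,\ldots,x_d^N)$ grows like $N^2$ instead of $N^d$. It follows that every local ring of dimension at least three, of equal or mixed characteristic, has a big Cohen-Macaulay algebra whose top local cohomology has content zero. The same method shows that the Buchsbaum-Eisenbud-Horrocks conjecture and the total rank conjecture are false without the Noetherian hypothesis.

## 1. Introduction

Hochster and Huneke [HH09] introduced *quasilength* in order to study when elements $x_1,\ldots,x_d$ of a ring $R$ become a regular sequence in some $R$-algebra. They call such elements a *latent regular sequence*. The module $R/(x_1^{N_1},\ldots,x_d^{N_d})$ always has a filtration with $N_1\cdots N_d$ cyclic factors killed by $(x_1,\ldots,x_d)$, and the elements form a *Q-sequence* if there is never a shorter one. The asymptotic ratio of the shortest length to $N_1\cdots N_d$ is the *content* of the local cohomology module $H^d_{(x_1,\ldots,x_d)}(R)$.

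Systems of parameters in equal characteristic are Q-sequences [HH09]. The $t$-Stanley-Reisner rings studied by Hochster and Strahan [HS26a] first appeared in [Str23], as a class of mixed characteristic rings for which the same statement can be proved. In [HS26b] it is deduced from the existence of lim Cohen-Macaulay sequences.

Behind this work lies the question, raised in [HH09], of whether latent regular sequences and Q-sequences are the same. In a Noetherian ring a regular sequence is a Q-sequence, because one may localize and count lengths. A big Cohen-Macaulay algebra has no lengths to count. The closest earlier result is that of Hochster and Zhang [HZ18], who found nonzero top local cohomology modules of content zero. We show that the content can be zero even for a regular sequence.

In §2 we review quasilength and the facts about Schur functors that we need. In §3 we prove a criterion for a graded ring to map to a faithfully flat algebra over a polynomial ring. We apply it to quasilength in §4 and to Betti numbers in §5. The main results are Theorem 4.3, Corollary 4.4, and Theorem 5.3. We write $\mathcal L_I$ for quasilength with respect to $I$.

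**Theorem 4.3.** *Let $d\geq3$, let $A=\mathbb Z[x_1,\ldots,x_d]$, and let $I=(x_1,\ldots,x_d)$. There is a faithfully flat $A$-algebra $B$ with the following properties.*

1. *For every $n\geq d$ there is an ideal $J_n$ generated by $2(d-1)^2n$ elements such that $I^nB\subseteq J_n\subseteq I^{n-d}B$.*
2. *For every $N\geq1$,*
$$N^2\ \leq\ \mathcal L_I\big(B/(x_1^N,\ldots,x_d^N)B\big)\ \leq\ \binom{3d-1}{d}\big(1+d(d-1)^2N(N+1)\big).$$

*In particular, $x_1,\ldots,x_d$ is a regular sequence in $B$ that is not a Q-sequence, and $H^d_I(B)$ has content zero.*

**Corollary 4.4.** *Let $d\geq3$.*

1. *Over every nonzero ring there is a finitely generated algebra containing a latent regular sequence of length $d$ that is not a Q-sequence.*
2. *Every Noetherian local ring of dimension $d$ has a big Cohen-Macaulay algebra whose $d$-th local cohomology has content zero with respect to every system of parameters.*

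For graded algebras, both the exponent $2$ and the restriction $d\geq 3$ are best possible (Theorem 4.6).

The Buchsbaum-Eisenbud-Horrocks conjecture [BE77, Har79] predicts that a perfect module of grade $d$ over a Noetherian local ring has $i$-th Betti number at least $\binom di$. Its weaker form, the total rank conjecture, asks that the Betti numbers have sum at least $2^d$. Walker [Wal17] proved the weaker form for a class of rings that includes all complete intersections in which $2$ is invertible. Much of the theory of finite free resolutions holds over arbitrary commutative rings, but these bounds do not.

**Theorem 5.3.** *Let $d\geq3$ and $\sigma=d^3$. There are an $\mathbb N$-graded faithfully flat $\mathbb Q[x_1,\ldots,x_d]$-algebra $B$ with $B_0=\mathbb Q$, and a nonzero $B$-module $M$ killed by a power of $(x_1,\ldots,x_d)$, such that $M$ has a minimal graded free resolution of length $d$ with ranks*
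$$\sigma,\ 3\sigma,\ 4\sigma,\ \ldots,\ 4\sigma,\ 3\sigma,\ \sigma .$$
*Their sum is $4(d-1)d^3$, which is less than $2^d$ for $d\geq19$.*

Both theorems have the same plan of proof. We adjoin a generic solution of the desired equations and check that the unwanted local cohomology lies in positive degrees. We then kill that cohomology without creating any in nonpositive degrees.

The killing process is a variant of the algebra modifications of [HH95] and of the constructions of generic free resolutions in [Bru84, Wey18]. The use of Bott's theorem on varieties of complexes follows [PW90]. We do not decide whether every Q-sequence is a latent regular sequence, or whether every regular sequence of length two in an ungraded ring is a Q-sequence.

All rings are commutative with identity, and they are not Noetherian unless we say so. A regular sequence is required to generate a proper ideal. In a big Cohen-Macaulay algebra, every system of parameters is a regular sequence.

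## 2. Background

### 2.1. Quasilength and content

**Definition 2.1** ([HH09]). Let $I=(x_1,\ldots,x_d)\subseteq R$. The *quasilength* $\mathcal L_I(M)$ of an $R$-module $M$ is the least length of a finite filtration of $M$ whose factors are cyclic and killed by $I$. Consider the ratios
$$\frac{\mathcal L_I\big(R/(x_1^{N_1},\ldots,x_d^{N_d})\big)}{N_1\cdots N_d}.$$
The elements $x_1,\ldots,x_d$ form a *Q-sequence* if all of these ratios equal $1$. The *content* of $H^d_I(R)$ is their lower limit as all $N_i\to\infty$.

One may also define content using the images of these quotients in $H^d_I(R)$. For a regular sequence this makes no difference.

**Facts 2.2.** The following are immediate from the definition.

(a) Quasilength is subadditive on short exact sequences, and it does not increase on passing to a quotient module.

(b) For every $R$-algebra $S$ we have $\mathcal L_{IS}(S\otimes_RM)\leq\mathcal L_I(M)$.

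(c) If $M$ has $c$ generators and $I^sM=0$, then $\mathcal L_I(M)\leq c\binom{s+d-1}{d}$.

### 2.2. Koszul cohomology and local cohomology

**Notation 2.3.** Except in §4.3, we fix $d\geq3$ and put $e=d-1$. The base ring $\Lambda$ is $\mathbb Z$ or $\mathbb Q$. A *residue field* of $\Lambda$ is the residue field at any of its primes, including $(0)$. We put
$$A=\Lambda[x_1,\ldots,x_d],\qquad \deg x_i=2,\qquad I=(x_1,\ldots,x_d).$$

For a sequence $\underline f$ of homogeneous elements in a $\mathbb Z$-graded ring $R$, let $K^\bullet(\underline f;R)$ be the cohomological Koszul complex. We grade it so that $K^0=R$ and the differential preserves degrees. Its dual is $K_\bullet(\underline f;R)$.

Local cohomology is computed by the modified Čech complex. Thus, for a graded $A$-algebra $R$,
$$H^i_I(R)=\varinjlim_N H^i(x_1^N,\ldots,x_d^N;R)$$
as graded modules. For $i\geq2$ this module is $H^{i-1}(\operatorname{Spec}R\smallsetminus V(I),\mathcal O)$.

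**Lemma 2.4.** *Let $B$ be an $\mathbb N$-graded $A$-algebra with $B_0=\Lambda$. Suppose that $H^i_I(B)=0$ for $i<d$, and that $H^d_I(B)$ is torsion-free over $\Lambda$ and vanishes in positive degrees. Then $B$ is faithfully flat over $A$, and $B_m\subseteq I^sB$ whenever $m\geq 2d+2s-1$.*

*Proof.* Put $H=H^d_I(B)$. Tensoring the Koszul complex with the modified Čech complex does not change its cohomology, so $H^i(\underline x;B)\cong H^{i-d}(\underline x;H)$. Hence
$$\operatorname{Tor}^A_i(\Lambda,B)=0\quad(i>0),\qquad (B/IB)(2d)\cong\operatorname{Ann}_HI .$$
In particular, $B/IB$ is $\Lambda$-flat and vanishes in degrees greater than $2d$. This gives the last assertion, by induction on $s$.

We next recall why an $\mathbb N$-graded $A$-module $M$ is flat if $\operatorname{Tor}_1^A(\Lambda,M)=0$ and $M/IM$ is $\Lambda$-flat. These hypotheses give $\operatorname{Tor}_1^A(E,M)=0$ when $IE=0$, and therefore when $E$ is killed by a power of $I$. For a finitely generated graded module $E$, the degree $n$ part of $\operatorname{Tor}_1^A(E,M)$ is unchanged on replacing $E$ by $E/E_{>n}$. It therefore vanishes, and so $M$ is flat.

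This criterion applies to $B$, so $A\to B$ is injective. Since $\Lambda$ is the degree zero summand of $B/IB$, the criterion also applies to $B/A$. Hence $A\to B$ is flat and pure, that is, faithfully flat. ∎

### 2.3. Schur functors

We write $S_\lambda$ for the Schur functor, normalized so that $S_{(m)}=\operatorname{Sym}^m$. On a bundle of rank $r$ it is zero if the partition $\lambda$ has more than $r$ nonzero parts. Twisting by the determinant defines it for every *dominant weight*, that is, every nonincreasing $\lambda\in\mathbb Z^r$. We put $|\lambda|=\sum\lambda_i$.

**Facts 2.5.** In (a) and (b) the ground field is arbitrary. In (c) and (d) it has characteristic zero.

(a) (Cauchy filtration [ABW82].) For vector bundles $\mathcal E$ and $\mathcal F$, the bundle $\operatorname{Sym}^m(\mathcal E\otimes\mathcal F)$ has a filtration whose factors are the $S_\lambda\mathcal E\otimes S_\lambda\mathcal F$, where $\lambda$ runs through the partitions of $m$.

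(b) (Kempf vanishing [Jan03, II.4.5].) Let $\pi$ be the projection from the complete flag bundle of a bundle $\mathcal E$ of rank $r$. Let $L_1,\ldots,L_r$ be the tautological subquotients, with $L_1$ a quotient and $L_r$ a subbundle of $\pi^*\mathcal E$. For dominant $\lambda$,
$$R\pi_*(L_1^{\lambda_1}\otimes\cdots\otimes L_r^{\lambda_r})=S_\lambda\mathcal E .$$

(c) (Peter-Weyl decomposition.) If $\mathcal E$ and $\mathcal F$ have rank $r$, the sheaf of functions on the bundle of isomorphisms $\mathcal E\to\mathcal F$ is $\bigoplus_\lambda S_\lambda\mathcal E\otimes S_\lambda(\mathcal F^\vee)$. The sum runs over all dominant $\lambda\in\mathbb Z^r$.

(d) (Bott's theorem [Wey03, §4.1].) Let $\mathcal K$ and $\mathcal Q$ be the tautological subbundle and quotient bundle on a Grassmannian. Let $\lambda$ and $\mu$ be dominant weights for $\mathcal Q$ and $\mathcal K$. List their entries in *increasing* order as $\alpha_1\leq\alpha_2\leq\cdots$ and $\alpha'_1\leq\alpha'_2\leq\cdots$, respectively, and put
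$$h(a,b)=\alpha_a+\alpha'_b+a+b-1 .$$
If some $h(a,b)$ is zero, then $S_\lambda\mathcal Q\otimes S_\mu(\mathcal K^\vee)$ has no cohomology. Otherwise its cohomology is concentrated in degree $\#\{(a,b):h(a,b)<0\}$.

The next lemma is a standard use of the method of Dold and Puppe [DP61]. It allows §§3 and 4 to be carried out in every characteristic.

**Lemma 2.6.** *Let $0\to\mathcal G\to C^0\to\cdots\to C^s\to0$ be an exact sequence of vector bundles on a scheme, and let $\lambda$ be a partition. There is an exact sequence*
$$0\to S_\lambda\mathcal G\to S_\lambda D^0\to S_\lambda D^1\to\cdots$$
*in which $D^i$ is a finite direct sum of copies of $C^0,\ldots,C^i$. If the first sequence is graded, so is the second.*

*Proof.* Let $D^\bullet$ be the cosimplicial bundle associated with $C^\bullet$ by the Dold-Kan correspondence. Its terms have the stated form. Locally, $\mathcal G\to C^\bullet$ is a homotopy equivalence. Hence the map from the constant cosimplicial object $\mathcal G$ to $D^\bullet$ is locally a cosimplicial homotopy equivalence. This property is preserved when a functor is applied termwise. Apply $S_\lambda$ and take the associated cochain complex. ∎

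## 3. Positive pairs and faithfully flat algebras

The goal of this section is Theorem 3.5. Roughly, it says that local cohomology in positive degrees never prevents a sequence from being a latent regular sequence.

### 3.1. Positive pairs

**Definition 3.1.** A *pair* $(R,\mathfrak a)$ consists of a $\mathbb Z$-graded $\Lambda$-algebra $R$ and a finitely generated homogeneous ideal $\mathfrak a$. Its *open set* is $Y=\operatorname{Spec}R\smallsetminus V(\mathfrak a)$. The pair is *positive* if $Y$ is flat over $\Lambda$ and, for every residue field $k$ of $\Lambda$,
$$H^0(Y_k,\mathcal O)_0=k,\qquad H^j(Y_k,\mathcal O)_n=0\quad\text{for all other }(j,n)\text{ with }j<e,\ n\leq0 .$$

**Facts 3.2.**

(a) Positivity depends only on the radical of $\mathfrak a$.

(b) If $r_1,\ldots,r_c$ are variables of positive degree and $c\geq d$, then $(\Lambda[\underline r],(\underline r))$ is positive. In particular, $(A,I)$ is positive.

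(c) If $(R,\mathfrak a)$ and $(R',\mathfrak a')$ are positive, so is their *product* $(R\otimes_\Lambda R',\mathfrak a\mathfrak a')$. This follows from the Künneth formula over $k$.

(d) Let $R'$ be a direct limit of graded $R$-algebras $R_i$. If every $(R_i,\mathfrak aR_i)$ is positive, so is $(R',\mathfrak aR')$, because Čech cohomology commutes with direct limits.

**Lemma 3.3.** *Let $(R,\mathfrak a)$ be a positive pair with open set $Y$. Let $\Phi$ be a matrix and $z$ a column over $R$. Put $R'=R[u]/(\Phi u-z)$, where $u$ is a finite column of variables whose degrees make the equations homogeneous. Assume that, on $Y$, the cokernel of $\Phi$ is locally free and $z$ lies in the image of $\Phi$.*

*Let $\mathcal G$ be the graded vector bundle on $Y$ generated by the entries of $u$ subject to the relations $\Phi u=0$. Suppose that*
$$H^j(Y_k,\operatorname{Sym}^m\mathcal G)_{\leq0}=0$$
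*for all $j<e$, all $m\geq1$, and all residue fields $k$ of $\Lambda$. Then $(R',\mathfrak aR')$ is positive.*

*Proof.* Locally on $Y$, the equations express some of the variables as affine linear functions of the others. Thus $R'$ is locally a polynomial algebra over $Y$, which gives flatness.

Filter $R'$ by degree in $u$. On $Y$, the factors of this filtration are the bundles $\operatorname{Sym}^m\mathcal G$ for $m\geq 0$, and this description is compatible with base change to $k$. Let $Y'$ be the open set of $(R',\mathfrak aR')$, which is affine over $Y$. By the long exact sequences and passage to the direct limit, the map
$$H^j(Y_k,\mathcal O)_{\leq0}\to H^j(Y'_k,\mathcal O)_{\leq0}$$
is an isomorphism for $j<e$. ∎

### 3.2. Killing cocycles of positive degree

**Proposition 3.4.** *Let $(R,\mathfrak a)$ be a positive pair with open set $Y$. Let $f_1,\ldots,f_s\in R$ be homogeneous of positive degree, with no common zero on $Y$. Let $j\geq1$, and let $z\in K^{j+1}(\underline f;R)$ be a homogeneous cocycle of degree $n>0$.*

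*Form $R'$ by adjoining the coordinates of a generic degree $n$ element $u\in K^j$, subject to $\partial u=z$. Then $(R',\mathfrak aR')$ is positive.*

*Proof.* On $Y$ the Koszul complex is locally split exact, so we are in the setting of Lemma 3.3. The bundle $\mathcal G$ is the cokernel of $K_{j+1}(-n)\to K_j(-n)$. It has the resolution
$$0\to\mathcal G\to K_{j-1}(-n)\to\cdots\to K_0(-n)\to0 ,$$
whose terms are free on generators of degree at least $n$.

By Lemma 2.6, for $m\geq1$ the bundle $\operatorname{Sym}^m\mathcal G$ has a right resolution by direct sums of sheaves $\mathcal O(-n')$ with $n'>0$. Positivity gives $H^i(Y_k,\mathcal O(-n'))_{\leq0}=0$ for $i<e$. The hypercohomology spectral sequence then gives $H^i(Y_k,\operatorname{Sym}^m\mathcal G)_{\leq0}=0$ for $i<e$, as Lemma 3.3 requires. ∎

**Theorem 3.5.** *Let $R$ be a graded $A$-algebra such that $(R,IR)$ is positive. Then there is a degree-preserving $A$-algebra map $R\to B$, where $B$ is $\mathbb N$-graded, $B_0=\Lambda$, and $B$ is faithfully flat over $A$. Moreover, $B_m\subseteq I^sB$ whenever $m\geq2d+2s-1$.*

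*Proof.* Consider all homogeneous cocycles of positive degree in $K^i(x_1^N,\ldots,x_d^N;R)$, for $2\leq i\leq d$ and $N\geq1$. Adjoin a generic solution of $\partial u=z$ for each such cocycle $z$. The resulting algebra is a direct limit of algebras obtained by applying Proposition 3.4 finitely many times. By Facts 3.2(d), it gives a positive pair.

Repeat this construction countably many times, and let $R_\infty$ be the direct limit. The pair $(R_\infty,IR_\infty)$ is positive, and $H^i_I(R_\infty)_{>0}=0$ for $i\geq2$. If $Y$ is the open set of this pair, we therefore have
$$H^j(Y,\mathcal O)_{>0}=0\qquad(j\geq1).\tag{1}$$

Now fix $n\leq0$. Let $C^\bullet$ be the degree $n$ part of the Čech complex of $Y$, augmented by $\Lambda$ in cohomological degree $-1$ if $n=0$. This is a complex of flat $\Lambda$-modules. Positivity says that $H^j(C^\bullet\otimes k)=0$ for $j<e$ and every residue field $k$.

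If $\Lambda=\mathbb Z$, then $H^{j-1}(C^\bullet\otimes\mathbb F_p)$ maps onto the kernel of $p$ on $H^j(C^\bullet)$. Thus, for either choice of $\Lambda$, the module $H^j(C^\bullet)$ is torsion-free for $j\leq e$. Taking $k=\mathbb Q$ shows that it is zero for $j<e$.

Put $B=H^0(Y,\mathcal O)$. We have just shown that $B$ is $\mathbb N$-graded with $B_0=\Lambda$. Since $B_{x_i}=(R_\infty)_{x_i}$ for every $i$, we have $H^0_I(B)=H^1_I(B)=0$, and $H^i_I(B)=H^{i-1}(Y,\mathcal O)$ for $i\geq2$. By (1) and the preceding paragraph, $B$ satisfies the hypotheses of Lemma 2.4. ∎

## 4. Quasilength

The ideal $I^n$ needs on the order of $n^{d-1}$ generators. We shall force it into an ideal with $O(n)$ generators of slightly lower degree. The following vanishing result shows that this can be done without losing positivity.

### 4.1. A vanishing result on projective space

**Lemma 4.1.** *Let $k$ be a field, let $c\geq d$, and let $\mathcal Q$ be the cokernel of $\mathcal O(-1)\to\mathcal O^c$ on $\mathbb P=\mathbb P^{c-1}_k$. If $s>e^2m/(c-1)$, then*
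$$H^j\big(\mathbb P,\operatorname{Sym}^m(\mathcal Q^{\oplus \ell})(-s)\big)=0$$
*for all $j<e$ and all $\ell$.*

The essential point is that the bound does not depend on $\ell$.

*Proof.* We first treat $\mathbb P^e$, with tautological quotient bundle $\mathcal Q_0$. We claim that for every partition $\mu$,
$$H^j(\mathbb P^e,(S_\mu\mathcal Q_0)(-s))=0\qquad\text{if }j<e\text{ and }s>e|\mu|.\tag{2}$$
The Koszul complex gives a right resolution of $\mathcal Q_0$ whose $i$-th term, for $i\geq 0$, is a direct sum of copies of $\mathcal O(i+1)$. By Lemma 2.6, $S_\mu\mathcal Q_0$ has a right resolution whose $i$-th term is a direct sum of line bundles $\mathcal O(a)$ with $a\leq(i+1)|\mu|$. After twisting by $\mathcal O(-s)$, the terms with $i<e$ have no global sections. No term has cohomology in degrees strictly between $0$ and $e$. This proves (2).

We return to $\mathbb P$. By Facts 2.5(a), it suffices to prove the vanishing for $(S_\lambda\mathcal Q)(-s)$, where $\lambda=(\lambda_1,\ldots,\lambda_{c-1})$ is a partition of $m$. Let $\mu=(\lambda_{c-e},\ldots,\lambda_{c-1})$ consist of its $e$ smallest parts. Then $|\mu|\leq em/(c-1)$, so $s>e|\mu|$.

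Let $X$ be the variety of complete flags in $k^c$, and put
$$L=L_1^{\lambda_1}\otimes\cdots\otimes L_{c-1}^{\lambda_{c-1}}\otimes L_c^{s}.$$
Here $L_c$ is the pullback of $\mathcal O_{\mathbb P}(-1)$. By Facts 2.5(b), $H^j(X,L)=H^j(\mathbb P,(S_\lambda\mathcal Q)(-s))$.

Let $\rho:X\to X'$ be the projection that forgets the subspaces of dimension at most $e$. Each fiber is the variety of complete flags in a space of dimension $e+1$, and $L$ restricts to it with weight $(\mu,s)$. By Facts 2.5(b) and (2), this restriction has no cohomology in degrees less than $e$. Hence $R^j\rho_*L=0$ for $j<e$, and the Leray spectral sequence completes the proof. ∎

### 4.2. Ideals between the powers of a regular sequence

**Proposition 4.2.** *Let $R$ be a graded $A$-algebra such that $(R,IR)$ is positive. Let $n\geq1$, put $c=2e^2n$, and let $w_1,\ldots,w_\ell$ be the monomial generators of $I^n$. Put*
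$$R'=R[r_j,\ a_{ij}]\Big/\Big(w_i-\sum_{j=1}^ca_{ij}r_j\ :\ 1\leq i\leq \ell\Big),\qquad \deg r_j=2n-1,\quad\deg a_{ij}=1 .$$
*Then $(R',IR')$ is positive.*

*Proof.* By Facts 3.2(b) and (c), the pair $(R[\underline r],\,I\cdot(\underline r))$ is positive. Its open set is $Y\times U$, where $Y$ is the open set of $(R,IR)$ and $U=\mathbb A^c\smallsetminus\{0\}$.

We apply Lemma 3.3 to this pair, with the $a_{ij}$ as the variables. The matrix of coefficients is surjective on $Y\times U$. The bundle $\mathcal G$ is pulled back from $U$, where it is a direct sum of $\ell$ copies of the cokernel of the column $(r_1,\ldots,r_c)$. For a residue field $k$ and $m\geq1$, we have
$$H^j(U_k,\operatorname{Sym}^m\mathcal G)=\bigoplus_{s\in\mathbb Z}H^j\big(\mathbb P^{c-1}_k,\operatorname{Sym}^m(\mathcal Q^{\oplus \ell})(-s)\big).$$
The summand indexed by $s$ has degree $m-s(2n-1)$. If this degree is at most zero, then
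$$s\ \geq\ \frac m{2n-1}\ >\ \frac{e^2m}{c-1},$$
since $c-1=2e^2n-1>e^2(2n-1)$.

Lemma 4.1 now shows that $H^j(U_k,\operatorname{Sym}^m\mathcal G)$ lies in positive degrees for $j<e$. The modules $H^j(Y_k,\mathcal O)$ lie in nonnegative degrees for $j<e$. The Künneth formula therefore gives the hypothesis of Lemma 3.3, and $(R',I\cdot(\underline r)R')$ is positive.

Finally, $I^nR'\subseteq(\underline r)R'$, so $I\cdot(\underline r)R'$ and $IR'$ have the same radical. ∎

**Theorem 4.3.** *Let $d\geq3$, let $A=\mathbb Z[x_1,\ldots,x_d]$, and let $I=(x_1,\ldots,x_d)$. There is a faithfully flat $A$-algebra $B$ with the following properties.*

1. *For every $n\geq d$ there is an ideal $J_n$ generated by $2(d-1)^2n$ elements such that $I^nB\subseteq J_n\subseteq I^{n-d}B$.*
2. *For every $N\geq1$,*
$$N^2\ \leq\ \mathcal L_I\big(B/(x_1^N,\ldots,x_d^N)B\big)\ \leq\ \binom{3d-1}{d}\big(1+d(d-1)^2N(N+1)\big).$$

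*In particular, $x_1,\ldots,x_d$ is a regular sequence in $B$ that is not a Q-sequence, and $H^d_I(B)$ has content zero.*

*Proof.* Start with $(A,I)$, apply Proposition 4.2 successively for $n=d,d+1,\ldots$, and take the direct limit. The resulting pair is positive. Let $B$ be the algebra given by Theorem 3.5.

Let $J_n\subseteq B$ be generated by the images of the elements $r_j$ adjoined at stage $n$. Then $I^nB\subseteq J_n$. These generators have degree $2n-1=2d+2(n-d)-1$, so they lie in $I^{n-d}B$. This proves (1).

By (1) there is a chain
$$B\supseteq J_d\supseteq J_{2d}\supseteq\cdots\supseteq J_{(N+1)d},$$
whose last term lies in $I^{Nd}B\subseteq(x_1^N,\ldots,x_d^N)B$. We have $I^dB\subseteq J_d$ and
$$I^{2d}J_{id}\subseteq I^{(i+1)d}B\subseteq J_{(i+1)d},$$
so every factor of the chain is killed by $I^{2d}$. The total number of generators of the factors is at most
$$1+\sum_{i=1}^N2(d-1)^2id=1+d(d-1)^2N(N+1).$$
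Facts 2.2(a) and (c) give the upper bound in (2). The lower bound follows from Facts 2.2(b) and Theorem 4.6 below, applied to $B\otimes\mathbb Q$.

The sequence is regular by faithful flatness. Its content is zero by the upper bound, since $d\geq3$. ∎

**Corollary 4.4.** *Let $d\geq3$.*

1. *Over every nonzero ring there is a finitely generated algebra containing a latent regular sequence of length $d$ that is not a Q-sequence.*
2. *Every Noetherian local ring of dimension $d$ has a big Cohen-Macaulay algebra whose $d$-th local cohomology has content zero with respect to every system of parameters.*

*Proof.* Let $B$ be as in Theorem 4.3, and let $y_1,\ldots,y_d$ be a regular sequence in a ring $T$. Map $x_i$ to $y_i$ and put $T'=T\otimes_AB$. Then $T'$ is faithfully flat over $T$, so $\underline y$ is regular in $T'$. By Facts 2.2(b),
$$\mathcal L_{(\underline y)}\big(T'/(y_1^N,\ldots,y_d^N)\big)=O(N^2).\tag{3}$$

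For (1), let $T$ be a polynomial ring in $\underline y$ over the given ring. Choose $N$ so that the module in (3) has a filtration with fewer than $N^d$ cyclic factors killed by $(\underline y)$. This filtration is described by finitely many equations among finitely many elements of $T'$. Those elements generate a $T$-subalgebra in which $\underline y$ is a latent regular sequence but not a Q-sequence.

For (2), let $T$ be any big Cohen-Macaulay algebra over the local ring [HH92, HH95, And18], and let $\underline y$ be a system of parameters. Then $T'$ is a big Cohen-Macaulay algebra by faithful flatness.

Given another system of parameters $\underline z$, choose $a$ with $(\underline y)^a\subseteq(\underline z)$ and $(\underline z)^a\subseteq(\underline y)$. The module $T'/(z_1^N,\ldots,z_d^N)$ is a quotient of $T'/(y_1^{adN},\ldots,y_d^{adN})$, and $T'/(\underline y)$ has finite $(\underline z)$-quasilength. Hence (3) also holds for $\underline z$. ∎

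**Example 4.5.** For $d=3$, the upper bound in Theorem 4.3 is $672N(N+1)+56$. This is less than $N^3$ for $N\geq700$.

Let $T$ be a Cohen-Macaulay $t$-Stanley-Reisner ring of dimension three, localized at its homogeneous maximal ideal. For instance, one may use the triangulation of the real projective plane in [HS26a], in residual characteristic different from $2$. Every system of parameters of $T$ is a Q-sequence. The proof of Corollary 4.4 gives a faithfully flat extension of $T$ in which none of them is.

### 4.3. A lower bound in the graded case

The following result is independent of the preceding constructions.

**Theorem 4.6.** *Let $B$ be an $\mathbb N$-graded algebra over a field $k$. Let $d\geq2$, and let $x_1,\ldots,x_d$ be a regular sequence of forms of degree $g>0$, generating the ideal $I$. Then*
$$\mathcal L_I\big(B/(x_1^N,\ldots,x_d^N)\big)\geq N^2\qquad\text{for all }N\geq1 .$$

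*Proof.* The ring $B$ is a graded free module over $k[x_1,\ldots,x_d]$. After killing $x_3,\ldots,x_d$, we may assume that $d=2$. Put $P=k[x_1,x_2]$ and $J=(x_1^N,x_2^N)P$.

A filtration of length $h$ gives elements $z_1,\ldots,z_h\in B$, not necessarily homogeneous, with
$$x_1z_i,\ x_2z_i\in JB+(z_1,\ldots,z_{i-1}),\qquad 1\in JB+(z_1,\ldots,z_h).$$
Write these memberships as equations, and let $\Sigma$ be the finite set of homogeneous components of the coefficients. For $m\geq0$, let $F_m$ be the saturation in $B$ of the $P$-span of all products of at most $m$ elements of $\Sigma$. That is, $F_m$ consists of the elements that some nonzero element of $P$ multiplies into this span. Put $F_m=0$ for $m<0$.

Each $F_m$ is a graded submodule of a finitely generated free summand of $B$, with torsion-free quotient. Since $\dim P=2$, it is free. Its rank is at most $(m+1)^{|\Sigma|}$, and $\Sigma F_m\subseteq F_{m+1}$.

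Let $\nu(m,n)$ be the number of basis elements of $F_m$ of degree at most $n$. This is the rank of the submodule generated by $[F_m]_{\leq n}$, so it is nondecreasing in $m$.

Fix $m$, and put
$$G_i=JF_m+\sum_{j\leq i}z_jF_{m-j}\qquad(0\leq i\leq h).$$
The equations show that $(x_1,x_2)z_iF_{m-i}\subseteq G_{i-1}$ and that $F_{m-h-1}\subseteq G_h$. Modulo $B_{>n}$, the factor $G_i/G_{i-1}$ is therefore spanned over $k$ by at most $\nu(m,n)$ elements. Hence
$$\dim_k[F_{m-h-1}]_{\leq n}\ \leq\ \dim_k[JF_m]_{\leq n}+h\,\nu(m,n).\tag{4}$$

For $0<v,w<1$, the series $V=\sum_{m,n\geq0}\nu(m,n)v^mw^n$ converges to a positive number. Let $H(w)$ and $H'(w)$ be the Hilbert series of $P$ and $P/J$. Multiply (4) by $v^mw^n$ and sum. Since the $F_m$ are free, we obtain
$$v^{h+1}H(w)\,V\ \leq\ \big(H(w)-H'(w)+h\big)\,V .$$
Cancel $V$ and let $v\to1$, which gives $H'(w)\leq h$. Now let $w\to1$ to obtain $N^2\leq h$. ∎

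## 5. Betti numbers

Throughout this section, $\Lambda=\mathbb Q$. We apply Theorem 3.5 to a variety of exact complexes.

### 5.1. The variety of exact complexes

**Notation and Discussion 5.1.** Put $\sigma=d^3$, and set
$$r_0=r_{d+1}=0,\qquad r_1=r_d=\sigma,\qquad r_i=2\sigma\quad(1<i<d).$$
For $0\leq i\leq d$, let $F_i=\mathbb Q^{\,r_i+r_{i+1}}$. Let $S$ be the coordinate ring of the scheme of complexes
$$0\to F_d\xrightarrow{\partial_d}\cdots\xrightarrow{\partial_1}F_0\to0,$$
graded by giving every matrix entry degree $1$. Let $\mathfrak a\subseteq S$ be the product, for $1\leq i\leq d$, of the ideals of $r_i\times r_i$ minors of $\partial_i$. The open set $W$ of $(S,\mathfrak a)$ is the scheme of exact complexes.

Taking kernels defines an affine morphism from $W$ to the product of the $e$ Grassmannians $\operatorname{Gr}(r_{i+1},F_i)$, for $1\leq i\leq d-1$. Let $\mathcal K_i$ and $\mathcal Q_i$ be their tautological bundles, and put $\mathcal K_0=F_0$ and $\mathcal Q_d=F_d$. Over this product, $W$ is the bundle of $d$-tuples of isomorphisms $\mathcal Q_i\to\mathcal K_{i-1}$. By Facts 2.5(c), the direct image of $\mathcal O_W$ is the direct sum of the bundles
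$$\mathcal E_\lambda=\bigotimes_{i=1}^dS_{\lambda^i}\mathcal Q_i\otimes S_{\lambda^i}(\mathcal K_{i-1}^\vee).$$
Here $\lambda=(\lambda^1,\ldots,\lambda^d)$, and each $\lambda^i\in\mathbb Z^{r_i}$ is dominant. The summand $\mathcal E_\lambda$ has degree $\sum_i|\lambda^i|$.

Suppose that all entries of $\lambda^i$ equal $(-1)^ib$, for some fixed $b\in\mathbb Z$. Then $\mathcal E_\lambda$ is a trivial line bundle, and its degree is $b\sum(-1)^ir_i=0$. Let $\tau$ be a nonzero section for $b=1$. It is a unit on $W$, and $\tau^b$ spans the sections for general $b$.

**Proposition 5.2.** *For $j<e$ and $n\leq0$ we have $H^j(W,\mathcal O)_n=0$, except that $H^0(W,\mathcal O)_0=\mathbb Q[\tau,\tau^{-1}]$.*

*Proof.* Suppose that $\mathcal E_\lambda$ has nonzero cohomology in a degree $j<e$. List the entries of $\lambda^i$ in increasing order as $\alpha^i_1\leq\alpha^i_2\leq\cdots$. For $1\leq i\leq d-1$, put
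$$h_i(a,b)=\alpha^i_a+\alpha^{i+1}_b+a+b-1,\qquad D_i=\{(a,b):h_i(a,b)<0\}.$$
By Facts 2.5(d) and the Künneth formula, no $h_i(a,b)$ is zero, and $\sum_i\#D_i=j<e$. Define
$$b_i=\alpha^i_e,\qquad g_i=b_i-\alpha^i_1\geq0,\qquad s_i=b_i+b_{i+1},\qquad s=\sum_{i=1}^{d-1}s_i .$$

Our choice of ranks gives $\sum r_ib_i=\sigma s$. At most $e-1$ entries of $\lambda^i$ are less than $b_i$, and each of them is at least $b_i-g_i$. Therefore
$$\sum_i|\lambda^i|\ \geq\ \sigma s-(e-1)\sum_ig_i .\tag{5}$$

*Step 1: every $s_i$ is nonnegative.* Fix $i$. Put $u_a=\alpha^i_a+a$ and $v_b=1-b-\alpha_b^{i+1}$, so that $h_i(a,b)=u_a-v_b$. The $u_a$ strictly increase, the $v_b$ strictly decrease, and all of these integers are distinct.

If $D_i$ is empty, then $h_i(1,1)\geq1$. This says that
$$s_i\geq g_i+g_{i+1}.\tag{6}$$

Otherwise, let $p$ be the number of $u_a$ less than $v_1$, and let $q$ be the number of $v_b$ greater than $u_1$. Then $1\leq p,q\leq\#D_i<e$. The interval $[u_1,v_1]$ contains the $p+q$ distinct integers $u_1,\ldots,u_p,v_1,\ldots,v_q$. Hence
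$$u_{p+1}-v_{q+1}\ \geq\ (v_1+1)-(u_1-1)\ \geq\ p+q+1 .$$
This says that $\alpha^i_{p+1}+\alpha^{i+1}_{q+1}\geq0$. Since $p+1$ and $q+1$ are at most $e$, we get $s_i\geq0$.

*Step 2: a bound for the $g_i$.* The function $h_i$ increases in each variable, and $\#D_i<e$. Thus $h_i(e,1)$ and $h_i(1,e)$ are positive, which gives
$$g_i,\ g_{i+1}\ \leq\ s_i+e-1 .\tag{7}$$

*Step 3: the case $s>0$.* By (7), every $g_i$ is at most $es$. By (5), the degree of $\mathcal E_\lambda$ is at least $\big(\sigma-de(e-1)\big)s$, which is positive.

*Step 4: the case $s=0$.* Now every $s_i$ is zero. There are $e$ sets $D_i$, with fewer than $e$ elements in all, so one of them is empty. By (6), some $g_i$ is zero.

If $g_i=0$ and $i<d$, then $h_i(a,1)=a-g_{i+1}$ for $1\leq a\leq e$. These numbers are nonzero, and $g_{i+1}\leq e-1$ by (7). Hence $g_{i+1}=0$. By symmetry, $g_{i+1}=0$ implies $g_i=0$. Thus every $g_i$ vanishes.

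It follows that $|\lambda^i|\geq r_ib_i$ for every $i$, so the degree of $\mathcal E_\lambda$ is at least $\sigma s=0$. Equality holds only if every $\lambda^i$ is constant. In that case $b_{i+1}=-b_i$ for all $i$, and $\mathcal E_\lambda$ is the trivial bundle spanned by a power of $\tau$. ∎

### 5.2. Perfect modules with small Betti numbers

**Theorem 5.3.** *Let $d\geq3$ and $\sigma=d^3$. There are an $\mathbb N$-graded faithfully flat $\mathbb Q[x_1,\ldots,x_d]$-algebra $B$ with $B_0=\mathbb Q$, and a nonzero $B$-module $M$ killed by a power of $(x_1,\ldots,x_d)$, such that $M$ has a minimal graded free resolution of length $d$ with ranks*
$$\sigma,\ 3\sigma,\ 4\sigma,\ \ldots,\ 4\sigma,\ 3\sigma,\ \sigma .$$
*Their sum is $4(d-1)d^3$, which is less than $2^d$ for $d\geq19$.*

*Proof.* Let $W_1\subseteq W$ be defined by $\tau=1$. Rescaling one basis vector of $F_0$ defines an action of $\mathbb G_m$ on $W$. This action respects the grading, and $\tau$ has weight $\pm1$ for it. Hence $W\cong W_1\times\mathbb G_m$, and
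$$H^j(W,\mathcal O)\cong H^j(W_1,\mathcal O)\otimes\mathbb Q[\tau,\tau^{-1}]$$
as graded vector spaces. Put $R=H^0(W_1,\mathcal O)$. The pair $(R,\mathfrak aR)$ has open set $W_1$, and it is positive by Proposition 5.2.

Take the product of this pair with $(A,I)$. Let $f_1,\ldots,f_\ell$ be homogeneous generators of $\mathfrak a$, with $\ell\geq2$. They have no common zero on the open set of the product. Choose $N$ with $2N>\sum\deg f_j$. Each $x_i^N$, viewed as an element of the top term $K^\ell(\underline f)$, is then a cocycle of positive degree.

Applying Proposition 3.4 once for each $i$, we obtain a positive pair $(R',\mathfrak aIR')$ with $x_1^N,\ldots,x_d^N\in\mathfrak aR'$. The ideals $\mathfrak aIR'$ and $IR'$ have the same radical. Theorem 3.5 therefore gives a graded map $R'\to B$, with $B$ faithfully flat over $A$ and $B_0=\mathbb Q$.

Let $G_\bullet$ be the complex over $B$ induced by the map $S\to B$. It has the stated ranks. It is exact away from $V(\mathfrak aB)$, and so it becomes exact on inverting any $x_i$. Hence $G_\bullet$ is quasi-isomorphic to its tensor product with the modified Čech complex.

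By flatness, $H^i_I(B)=0$ for $i\neq d$. It follows that
$$H_i(G_\bullet)\cong H_{i+d}\big(G_\bullet\otimes_BH^d_I(B)\big),$$
which is zero for $i>0$ because $G_\bullet$ has length $d$.

Thus $G_\bullet$ resolves $M=H_0(G_\bullet)$. This module is finitely generated and $I$-torsion, so it is killed by a power of $I$. All matrix entries have degree $1$, so the resolution is minimal and $M\neq0$.

The sum of the ranks is $2\sum r_i=4(d-1)d^3$. For $d=19$ this is $493848<2^{19}$, and its ratio to $2^d$ decreases from then on. ∎

**Remark 5.4.** The annihilator of $M$ contains a regular sequence of length $d$, so $M$ is perfect of grade $d$. All of these properties survive localization at the homogeneous maximal ideal of $B$. For $d\geq19$, some Betti number $b_i(M)$ is therefore less than $\binom di$.

This does not decide the Buchsbaum-Eisenbud-Horrocks conjecture for Noetherian rings. It shows that neither that conjecture nor the total rank conjecture can follow from structure theorems that hold for finite free resolutions over all commutative rings.

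## References

[ABW82] K. Akin, D. A. Buchsbaum, and J. Weyman, *Schur functors and Schur complexes*, Adv. Math. **44** (1982).

[And18] Y. André, *La conjecture du facteur direct*, Publ. Math. IHÉS **127** (2018).

[Bru84] W. Bruns, *The existence of generic free resolutions and related objects*, Math. Scand. **55** (1984).

[BE77] D. A. Buchsbaum and D. Eisenbud, *Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3*, Amer. J. Math. **99** (1977).

[DP61] A. Dold and D. Puppe, *Homologie nicht-additiver Funktoren. Anwendungen*, Ann. Inst. Fourier **11** (1961).

[Har79] R. Hartshorne, *Algebraic vector bundles on projective spaces: a problem list*, Topology **18** (1979).

[HH92] M. Hochster and C. Huneke, *Infinite integral extensions and big Cohen-Macaulay algebras*, Ann. of Math. **135** (1992).

[HH95] M. Hochster and C. Huneke, *Applications of the existence of big Cohen-Macaulay algebras*, Adv. Math. **113** (1995).

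[HH09] M. Hochster and C. Huneke, *Quasilength, latent regular sequences, and content of local cohomology*, J. Algebra **322** (2009).

[HS26a] M. Hochster and O. Strahan, *Stanley-Reisner theory in mixed characteristic*, arXiv:2609.38947.

[HS26b] M. Hochster and O. Strahan, *Parameters and lim CM sequences: the Q-sequence conjecture and Lech's formula*, arXiv:2611.01439.

[HZ18] M. Hochster and W. Zhang, *Content of local cohomology, parameter ideals, and robust algebras*, Trans. Amer. Math. Soc. **370** (2018).

[Jan03] J. C. Jantzen, *Representations of algebraic groups*, 2nd ed., Amer. Math. Soc., 2003.

[PW90] P. Pragacz and J. Weyman, *On the generic free resolutions*, J. Algebra **128** (1990).

[Str23] O. Strahan, *Content and Q-sequences in mixed characteristic local rings*, arXiv:2310.19937.

[Wal17] M. E. Walker, *Total Betti numbers of modules of finite projective dimension*, Ann. of Math. **186** (2017).

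[Wey03] J. Weyman, *Cohomology of vector bundles and syzygies*, Cambridge Univ. Press, 2003.

[Wey18] J. Weyman, *Generic free resolutions and root systems*, Ann. Inst. Fourier **68** (2018).
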